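\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\BB}{\mathbb B}
\newcommand{\cM}{\mathcal M}
\newcommand{\cA}{\mathcal A}
\newcommand{\cU}{\mathcal U}
\newcommand{\To}{\rightrightarrows}
\newcommand{\weakly}{\rightharpoonup}
\newcommand{\scal}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\reli}{ri}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\cconv}{\overline{\operatorname{conv}}\,}
\renewcommand{\theenumi}{(\roman{enumi})}
\renewcommand{\labelenumi}{\rm\theenumi}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
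\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Straight Mappings, Twists,\\ and the Largest Class of Monotone Mappings\\ for which Averaging Nearly Averages Ranges}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Bauschke, Moffat and Wang proved that averaging firmly nonexpansive mappings on a Euclidean space averages their ranges, up to closure and relative interior. We determine, in every real Hilbert space, exactly how far this theorem extends among monotone mappings. There is a largest class of maximally monotone mappings that contains the firmly nonexpansive ones, is invariant under rigid motions, and satisfies the theorem, and we describe it explicitly. Already in the plane, it is strictly larger than the Br\'ezis--Haraux class of rectangular mappings. We also characterize the mappings that may be averaged with an arbitrary maximally monotone operator. The two classes agree in finite dimensions and on Lipschitz mappings, but they differ in $\ell^2$.
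\end{abstract}

\section{Overview}

In all that follows,
\begin{equation}
\text{$X$ denotes a real Hilbert space, with closed unit ball $\BB$,}
\end{equation}
$\NN=\{1,2,\ldots\}$, and $I=\{1,\ldots,m\}$ for some $m\in\NN$. We write $\cM$ for the set of maximally monotone mappings $T\colon X\to X$. It contains all continuous monotone mappings. For $C\subseteq X$, let $\reli C$ be the interior of $C$ relative to its closed affine hull. Following \cite{BMW}, two sets are \emph{nearly equal}, $C\approx D$, when $\overline C=\overline D$ and $\reli C=\reli D$.

This paper concerns the formula
\begin{equation}\label{e:main}
\ran\sum_{i\in I}\lambda_iT_i\;\approx\;\sum_{i\in I}\lambda_i\ran T_i,
\qquad\text{where }\lambda_i>0\text{ and }\sum_{i\in I}\lambda_i=1.
\end{equation}
Bauschke, Moffat and Wang \cite[Theorem~4.5]{BMW} established it for firmly nonexpansive mappings on a Euclidean space. Their proof, like the later Hilbert space results in \cite{BMMW} and \cite{BM}, rests on the theorem of Br\'ezis and Haraux \cite{BH} for rectangular operators. Our goal is to replace these sufficient conditions by exact ones. We define explicit classes $\cU\subseteq\cA\subseteq\cM$, containing all rectangular members of $\cM$, and we prove the following.
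\begin{itemize}
\item Formula \eqref{e:main} holds whenever every $T_i$ lies in $\cA$. If $T\in\cM\smallsetminus\cA$, then it fails for the average of $T$, a mirror image of $T$, and a projector. Hence $\cA$ is the largest subclass of $\cM$ that contains the projectors, is invariant under rigid motions, and satisfies \eqref{e:main} (Theorems~\ref{t:average} and~\ref{t:largest}).
\item A mapping $T\in\cM$ satisfies $\ran(T+B)\approx\ran T+\ran B$ for every maximally monotone $B\colon X\To X$ if and only if $T\in\cU$ (Theorem~\ref{t:universal}).
\end{itemize}
In a Euclidean space, both classes consist of those $T\in\cM$ for which $\lim_{t\to+\infty}\scal{u}{T(x+tu)}$ is independent of $x$, for every $u$. In infinite dimensions there is a second obstruction, which we call a twist.

The two classes are introduced in Section~\ref{s:classes}. Section~\ref{s:sums} treats sums, and Section~\ref{s:averages} treats averages. Unexplained notation is that of \cite{BC}.

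\section{Straight Mappings and Twists}\label{s:classes}

This section describes the two obstructions to \eqref{e:main} and compares the resulting classes with the known ones. We shall use the following classical results.

\begin{fact}[Minty, Rockafellar, Br\'ezis]\label{f:basic}
{\rm (See \cite[Chapitre~II]{Brezis} or \cite{BC}.)}
Let $A\colon X\To X$ be maximally monotone.
\begin{enumerate}
\item\label{f:minty} $A+\gamma\Id$ is surjective for every $\gamma>0$.
\item\label{f:closed} If $(x_n,x_n^*)\in\gr A$, $x_n\weakly x$ and $x_n^*\to x^*$, then $(x,x^*)\in\gr A$.
\item\label{f:proj} $\overline{\ran A}$ is convex. If $-x_n/n\in Ax_n$ for every $n\in\NN$, then $-x_n/n$ converges to the element of least norm of $\overline{\ran A}$.
\item\label{f:sum} $A+T$ is maximally monotone for every $T\in\cM$.
\end{enumerate}
\end{fact}

For $T\in\cM$ and $u,x\in X$, the function $t\mapsto\scal{u}{T(x+tu)}$ is nondecreasing, so we may set
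\begin{equation}
r_u(x)=\lim_{t\to+\infty}\scal{u}{T(x+tu)}\in\left]-\infty,+\infty\right].
\end{equation}
These limits are relatives of the recession function of Br\'ezis and Nirenberg \cite{BN}.

\begin{definition}[straight]
A mapping $T\in\cM$ is \emph{straight} if $r_u$ is constant for every $u\in X$.
\end{definition}

\begin{lemma}\label{l:straight}
A mapping $T\in\cM$ fails to be straight if and only if there are $u,w\in X$ and $c\in\RR$ such that
\begin{equation}\label{e:bent}
\scal uw=0,\qquad w\neq0,\qquad(\forall z\in X)\;\;\scal{u}{Tz}+\scal wz\leq c.
\end{equation}
\end{lemma}
\begin{proof}
``$\Leftarrow$'': We have $-\infty<r_u(x)\leq c-\scal wx$ for all $x$, so $r_u$ is not constant.
``$\Rightarrow$'': Suppose that $r_u(x)<r_u(x')$, and set $w_n=T(x+nu)/n$. Monotonicity gives
\[
(\forall z\in X)\quad\scal{u}{Tz}+\scal{w_n}{z-x}\leq r_u(x)+\scal{z-x}{Tz}/n.
\]
By the uniform boundedness principle, $(w_n)$ has a weak cluster point $w$. Then $\scal{u}{Tz}+\scal{w}{z-x}\leq r_u(x)$ for all $z$. Since $r_u(x)$ is finite, $\scal uw=0$. If $w$ were $0$, we would get $r_u(x')\leq r_u(x)$.
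\end{proof}

The second obstruction is an approximate form of \eqref{e:bent} that moves through infinitely many orthogonal planes. For $A\colon X\To X$ and $k\in\NN$, set $\gr_kA=\gr A\cap(k\BB\times k\BB)$, let $\ran_kA$ be the projection of this set onto the second factor, and put
\begin{equation}
\sigma_{A,k}(u,w)=\sup_{(z,z^*)\in\gr_kA}\big(\scal{u}{z^*}+\scal wz\big).
\end{equation}
This is nondecreasing in $k$. As soon as $\gr_kA\neq\varnothing$, it is sublinear, and it is $k$-Lipschitz in each variable. We denote by $\cone\{e_n\}$ the set of finite nonnegative combinations of the vectors $e_n$.

\begin{definition}[twist]
A \emph{twist} of $T\in\cM$ consists of a number $\kappa>0$ and an orthonormal sequence $e_1,f_1,e_2,f_2,\ldots$ such that
\begin{equation}\label{e:twist}
(\forall k\in\NN)\quad\limsup_{n\to\infty}\sigma_{T,k}(e_n,\kappa f_n)\leq0.
\end{equation}
The twist is \emph{solid} if there are $k\in\NN$ and $\rho>0$ such that
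\begin{equation}\label{e:solid}
(\forall e\in\cone\{e_n\})\quad\sigma_{T,k}(e,0)\geq\rho\|e\|.
\end{equation}
\end{definition}

\begin{definition}[the two classes]
We denote by $\cA$ the set of straight mappings that have no solid twist, and by $\cU$ the set of straight mappings that have no twist at all.
\end{definition}

A \emph{rigid copy} of $T$ is a mapping $x\mapsto Q^{-1}T(Qx+b)$, where $Q$ is a surjective linear isometry of $X$ and $b\in X$. A class is \emph{invariant under rigid motions} if it contains the rigid copies of its members. The firmly nonexpansive mappings form such a class.

\begin{lemma}\label{l:invariant}
The classes $\cA$ and $\cU$ are invariant under rigid motions and under multiplication by positive numbers.
\end{lemma}
\begin{proof}
Let $\widetilde T=\lambda Q^{-1}T(Q\cdot+b)$, where $\lambda>0$. Its limits are $\widetilde r_u(x)=\lambda r_{Qu}(Qx+b)$. The bijection $(z,z^*)\mapsto(Q^{-1}(z-b),\lambda Q^{-1}z^*)$ from $\gr T$ to $\gr\widetilde T$ and its inverse preserve bounded sets. As $\scal{f_n}{b}\to0$, we see that $(\kappa,e_n,f_n)$ is a twist, or a solid twist, of $T$ exactly when $(\lambda\kappa,Q^{-1}e_n,Q^{-1}f_n)$ is one of $\widetilde T$.
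\end{proof}

Twists will be produced by a standard selection argument.

\begin{lemma}\label{l:select}
Let $\|u_n\|=1$ and $u_n\weakly0$. For every $i\in I$, let $w_{i,n}\weakly0$ and $\scal{u_n}{w_{i,n}}\to0$. Let $\varepsilon_j>0$ and $N_j\in\NN$ be given for $j\in\NN$. Then there are strictly increasing indices $n_j\geq N_j$, an orthonormal sequence $(e_j)$, and vectors $g_{i,j}$ orthogonal to every $e_l$, such that
\[
\|u_{n_j}-e_j\|\leq\varepsilon_j,\qquad\|w_{i,n_j}-g_{i,j}\|\leq\varepsilon_j,\qquad\scal{g_{i,j}}{g_{i,l}}=0\quad(j\neq l).
\]
In particular, if $T\in\cM$, $w_{1,n}\not\to0$, and $\limsup_n\sigma_{T,k}(u_n,w_{1,n})\leq0$ for every $k$, then $T$ has a twist.
\end{lemma}
\begin{proof}
At step $j$, let $P$ be the projector onto the orthogonal complement of the finitely many vectors already chosen. Then $Pu_n-u_n\to0$ and $Pw_{i,n}-w_{i,n}\to0$. So $e_j=Pu_n/\|Pu_n\|$ and $g_{i,j}=Pw_{i,n}-\scal{Pw_{i,n}}{e_j}e_j$ are as required when $n=n_j$ is large enough. For the last assertion, first pass to a subsequence along which $\|w_{1,n}\|\to\kappa>0$. Then take $\varepsilon_j=\kappa2^{-j}$, take $N_j$ so large that $\|w_{1,n}\|>\kappa/2$ for $n\geq N_j$, and set $f_j=g_{1,j}/\|g_{1,j}\|$.
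\end{proof}

\begin{lemma}\label{l:escape}
Let $A\colon X\To X$ be monotone with $0\in\dom A$, and let $(x_n,x_n^*)\in\gr A$ with $0<t_n=\|x_n\|\to\infty$. Set $u_n=x_n/t_n$, $w_n=x_n^*/t_n$ and $\gamma_n=\scal{u_n}{x_n^*}$. Then $\scal{u_n}{w_n}=\gamma_n/t_n$ and
\begin{equation}\label{e:M}
(\forall(z,z^*)\in\gr A)\quad\scal{u_n}{z^*}+\scal{w_n}{z}\leq\gamma_n+\scal{z}{z^*}/t_n.
\end{equation}
Moreover:
\begin{enumerate}
\item\label{l:escape1} $(\gamma_n)$ is bounded below, and $\liminf\gamma_n\geq0$ if $u_n\weakly0$.
\item\label{l:escape2} If $\gamma_n\to0$, then $\limsup_n\sigma_{A,k}(u_n,w_n)\leq0$ for every $k$.
\item\label{l:escape3} If $\gamma_n\to0$, $u_n\weakly0$ and $\dom A=X$, then $w_n\weakly0$.
\end{enumerate}
\end{lemma}
\begin{proof}
To obtain \eqref{e:M}, divide $\scal{x_n-z}{x_n^*-z^*}\geq0$ by $t_n$.
\ref{l:escape1}: Take $z=0$.
\ref{l:escape2}: We have $\sigma_{A,k}(u_n,w_n)\leq\gamma_n+k^2/t_n$.
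\ref{l:escape3}: We have $\limsup\scal{w_n}{z}\leq0$ for every $z\in X$.
\end{proof}

The absence of twists is a growth condition.

\begin{proposition}[characterization of twists]\label{p:growth}
A mapping $T\in\cM$ has no twist if and only if every sequence $(x_n)$ in $X$ satisfies
\begin{equation}\label{e:growth}
\|x_n\|\to\infty,\quad\frac{x_n}{\|x_n\|}\weakly0,\quad\limsup\frac{\scal{x_n}{Tx_n}}{\|x_n\|}\leq0
\quad\Rightarrow\quad\frac{Tx_n}{\|x_n\|}\to0.
\end{equation}
\end{proposition}
\begin{proof}
A sequence violating \eqref{e:growth} yields a twist by Lemmas~\ref{l:escape} and~\ref{l:select}. Conversely, let $(\kappa,e_n,f_n)$ be a twist, and fix $t\in\NN$. By Fact~\ref{f:basic}\ref{f:minty}, there are $d_n\in X$ such that the points $a_n=te_n+d_n$ satisfy $Ta_n=T0+t\kappa f_n-d_n$. Then
\begin{equation}\label{e:dn}
0\leq\scal{a_n}{Ta_n-T0}=t\scal{d_n}{\kappa f_n-e_n}-\|d_n\|^2.
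\end{equation}
Thus $(d_n)$, $(a_n)$ and $(Ta_n)$ are bounded. By \eqref{e:twist}, the quantity
\[
\scal{d_n}{\kappa f_n-e_n}=\scal{e_n}{Ta_n-T0}+\scal{\kappa f_n}{a_n}
\]
has nonpositive upper limit. Now \eqref{e:dn} gives $d_n\to0$ and $\scal{a_n}{Ta_n}\to0$. For each $t$, choose an index $n\geq t$ with $\|d_n\|\leq1/2$ and $\scal{a_n}{Ta_n}\leq1$, and call this point $x_t$. The sequence $(x_t)$ satisfies the hypotheses in \eqref{e:growth}, while $\|Tx_t\|/\|x_t\|\to\kappa$.
\end{proof}

Following Br\'ezis and Haraux \cite{BH}, and in the terminology of \cite{Simons}, $T\in\cM$ is \emph{rectangular} if $\sup_{a\in X}\scal{x-a}{Ta-Tz}<+\infty$ for all $x,z\in X$. When $T$ is firmly nonexpansive, this supremum is at most $\|x-z\|^2/4$, because $\scal{x-a}{Ta-Tz}\leq\|x-z\|\,\|Ta-Tz\|-\|Ta-Tz\|^2$.

\begin{proposition}\label{p:rect}
Every rectangular $T\in\cM$, and in particular every firmly nonexpansive mapping, belongs to $\cU$.
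\end{proposition}
\begin{proof}
Take $a=x+tu$ and let $t\to+\infty$. This gives $\scal{u}{Tz}\leq r_u(x)$ for all $x$ and $z$, so $r_u$ is constant. Next, $x\mapsto\sup_a\scal{x-a}{Ta-T0}$ is finite, convex and lower semicontinuous. Hence it is at most some $c\in\RR$ on some ball $\rho\BB$, where $\rho>0$. Thus $\rho\|Ta-T0\|\leq c+\scal{a}{Ta-T0}$ for all $a$, which implies \eqref{e:growth}.
\end{proof}

\begin{proposition}\label{p:lip}
Let $T\in\cM$. If $X$ is finite-dimensional or $T$ is Lipschitz, then $T\in\cA\Leftrightarrow T\in\cU$.
\end{proposition}
\begin{proof}
There are no twists in finite dimensions. Suppose that $T$ has Lipschitz constant $L>0$ and a twist $(\kappa,e_n,f_n)$. We show that a subsequence is solid. Set $c=\|T0\|$, $M=2(c+1)/\kappa$ and $t=12LM/\kappa$. Choose $k$ such that $(z,Tz)\in\gr_kT$ whenever $\|z\|\leq2t+2M$, and pass to a subsequence with $\sigma_{T,k}(e_n,\kappa f_n)\leq2^{-n}$.

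Let $e=\sum\alpha_ne_n$ be a unit vector in $\cone\{e_n\}$, and set $f=\sum\alpha_nf_n$. Then $e$ and $f$ are orthonormal, and $\sigma_{T,k}(e,\kappa f)\leq1$ by sublinearity. Consider
\[
z_0=te,\qquad z_1=2te+Mf,\qquad z_2=2te-2Mf.
\]
We have $\scal{e}{Tz_0}\geq\scal{e}{T0}\geq-c$ and $\scal{e}{Tz_1}\leq1-\kappa M$. Hence $\scal{e}{Tz_1-Tz_0}\leq-\kappa M/2$, and monotonicity forces $\scal{f}{Tz_1-Tz_0}\geq\kappa t/2$. Since $\|Tz_2-Tz_1\|\leq3LM=\kappa t/4$, it follows that $\scal{f}{Tz_2-Tz_0}\geq\kappa t/4$. Monotonicity now gives $\scal{e}{Tz_2-Tz_0}\geq\kappa M/2=c+1$. Therefore $\sigma_{T,k}(e,0)\geq\scal{e}{Tz_2}\geq1$.
\end{proof}

A continuous linear monotone $T$ is rectangular exactly when $\scal{x}{Tx}\geq\gamma\|Tx\|^2$ for some $\gamma>0$ and all $x$; see \cite[Proposition~2]{BH}. Membership of our classes is a qualitative form of this inequality.

\begin{example}[linear mappings]\label{ex:linear}
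A continuous linear monotone $T\colon X\to X$ lies in $\cU$, equivalently in $\cA$, if and only if
\begin{equation}\label{e:linear}
(x_n)\text{ bounded and }\scal{x_n}{Tx_n}\to0\quad\Rightarrow\quad Tx_n\to0.
\end{equation}
\end{example}
\begin{proof}
Since $T+T^*$ is positive, $\scal{x_n}{Tx_n}\to0$ implies $(T+T^*)x_n\to0$. Thus $r_u(x)=+\infty$ if $\scal{u}{Tu}>0$, and $r_u(x)=-\scal{Tu}{x}$ otherwise. So $T$ is straight if and only if $\scal{u}{Tu}=0$ implies $Tu=0$. Consequently, \eqref{e:linear} implies both straightness and \eqref{e:growth}.

Now let $T$ be straight, and let \eqref{e:linear} fail. Take $x_n\weakly x$ with $\scal{x_n}{Tx_n}\to0$ and $\inf\|Tx_n\|>0$. Then $(T+T^*)x=0$, hence $Tx=0$, and so $\inf\|x_n-x\|>0$. The vectors $u_n=(x_n-x)/\|x_n-x\|$ and $w_n=-T^*u_n$ tend weakly to $0$. They satisfy $\scal{u_n}{w_n}\to0$, $\liminf\|w_n\|>0$ and $\sigma_{T,k}(u_n,w_n)=0$. By Lemma~\ref{l:select}, $T$ has a twist.
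\end{proof}

\begin{remark}\label{r:linear}
Let $J$ be the rotator by $\pi/2$ on $\RR^2$, and let $X=\ell^2(\NN;\RR^2)$. The mapping $\bigoplus_n(n^{-1}J+n^{-3}\Id)$ is compact and strictly monotone, so it satisfies \eqref{e:linear}. It is not rectangular. On the other hand, the two mappings $\bigoplus_n(\pm J+n^{-1}\Id)$ are straight and surjective, yet their average is compact. So straightness alone does not imply \eqref{e:main}. For related examples, see \cite{BWY}.
\end{remark}

The last example of this section separates the classes in the nonlinear case. We write $s_+=\max\{s,0\}$.

\begin{example}\label{ex:separate}
For $n\in\NN$, set
\[
\varphi_n(z)=\int_0^z\min\{1,n\tau_+\}\,d\tau,\qquad g_n(s)=n\log(1+s_+/n),\qquad h_n(s)=\frac1{1+s_+/n},
\]
and define $G_n\colon\RR^2\to\RR^2$ by
\[
G_n(s,z)=\big(\min\{s,0\}-\varphi_n(z)h_n(s),\;\varphi_n'(z)g_n(s)+z\big).
\]
\begin{enumerate}
\item\label{ex:plane} On $\RR^2$, the mapping $G_1$ belongs to $\cU$ and is not rectangular.
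\item\label{ex:l2} On $\ell^2(\NN;\RR^2)$, the mapping $G=\bigoplus_nG_n$ belongs to $\cA\smallsetminus\cU$.
\end{enumerate}
\end{example}
\begin{proof}
Each $G_n$ is locally Lipschitz, and almost everywhere its Jacobian is
\[
\begin{pmatrix}-\varphi_nh_n'&-\varphi_n'h_n\\ \varphi_n'h_n&\varphi_n''g_n+1\end{pmatrix}\quad(s>0),
\qquad
\begin{pmatrix}1&-\varphi_n'\\0&1\end{pmatrix}\quad(s<0).
\]
Both matrices have positive semidefinite symmetric part, so $G_n$ is monotone. Also $\|G_nx\|\leq2\|x\|$. Thus $G$ is well defined, monotone, and continuous by dominated convergence.

Let $K$ be the cone of all $((s_n,0))_n$ in $\ell^2(\NN;\RR^2)$ with every $s_n\geq0$, and let $d_K$ be the distance to $K$. We have $z\varphi_n'(z)\geq\varphi_n(z)\geq0$ and $g_n(s)\geq s_+h_n(s)$. Hence
\begin{equation}\label{e:example}
\scal{x}{Gx}\geq d_K^2(x)\quad\text{and}\quad(\forall u\in K)\;\;\scal{u}{Gx}\leq0.
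\end{equation}
If $u\notin K$, then $\scal{u}{G(x+tu)}\geq\big(d_K^2(x+tu)-2\|x\|\,\|x+tu\|\big)/t\to+\infty$. If $u=((u_n,0))_n\in K$ and $x=((s_n,z_n))_n$, then the $n$th term of the series $\scal{u}{G(x+tu)}$ tends to $0$ and has modulus at most $u_n(|s_n|+|z_n|)$, so $r_u(x)=0$. Hence $G$ is straight. The same computation in one block shows that $G_1$ is straight.

\ref{ex:plane}: We have $G_1(0,0)=(0,0)$, and $\scal{(0,2)-(s,1)}{G_1(s,1)}\geq\log(1+s)$ for all $s\geq0$.

\ref{ex:l2}: Let $e_n,f_n$ be the standard basis of the $n$th block. Since $z-\varphi_n(z)\leq1/(2n)$ and $1-h_n(s)\leq s_+/n$, we get $\sigma_{G,k}(e_n,f_n)\leq1/(2n)+k^2/n$. So $G$ has a twist. Now let $(\kappa,e_n,f_n)$ be any twist of $G$. By \eqref{e:example}, $d_K^2(e_n)\leq\scal{e_n}{Ge_n}\leq\sigma_{G,2}(e_n,\kappa f_n)$, so $d_K(e_n)\to0$. By \eqref{e:example} again, $\sigma_{G,k}(e_n,0)\leq k\,d_K(e_n)\to0$. Thus no twist is solid.
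\end{proof}

\section{Ranges of Sums}\label{s:sums}

Let $A_1\colon X\To X$ be maximally monotone, let $A_2,\ldots,A_m$ be in $\cM$, and set
\begin{equation}
S=\sum_{i\in I}A_i,\qquad D=\sum_{i\in I}\ran A_i,\qquad D_k=\cconv\sum_{i\in I}\ran_kA_i,\qquad E=\bigcup_{k\in\NN}D_k.
\end{equation}
Then $S$ is maximally monotone by Fact~\ref{f:basic}\ref{f:sum}, and $\ran S\subseteq D\subseteq E\subseteq\cconv D$. A common translation of the argument changes none of $\ran S$, $D$ and $E$. It also preserves straightness and the classes $\cA$ and $\cU$. We may therefore assume in the proofs that $0\in\dom A_1$.

We start, as Br\'ezis and Haraux \cite{BH} do, from a regularized equation. Given $y\notin\ran S$, Fact~\ref{f:basic}\ref{f:minty} provides $x_n\neq0$ and $x_{i,n}^*\in A_ix_n$ with $\sum_ix_{i,n}^*=y-x_n/n$. By Fact~\ref{f:basic}\ref{f:closed}, $t_n=\|x_n\|\to\infty$. Set $u_n=x_n/t_n$, $w_{i,n}=x_{i,n}^*/t_n$ and $\gamma_{i,n}=\scal{u_n}{x_{i,n}^*}$. Lemma~\ref{l:escape} applies to each $A_i$, and
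\begin{equation}\label{e:balance}
\sum_{i\in I}w_{i,n}=\frac y{t_n}-\frac{u_n}n\to0,\qquad\sum_{i\in I}\gamma_{i,n}=\scal{u_n}{y}-\frac{t_n}n.
\end{equation}

\begin{proposition}[closures]\label{p:closure}
If $A_2,\ldots,A_m$ are straight, then $\overline{\ran S}=\overline D=\overline E$.
\end{proposition}
\begin{proof}
As $\overline{\ran S}$ is convex, it suffices to show that it contains $D$. Suppose that $y\in D\smallsetminus\overline{\ran S}$. By Fact~\ref{f:basic}\ref{f:proj} applied to $S-y$, the vectors $x_n/n$ have a nonzero limit. So $u_n\to u$ and $t_n/n\to\alpha>0$. By \eqref{e:balance} and Lemma~\ref{l:escape}\ref{l:escape1}, each $(\gamma_{i,n})_n$ is bounded. By \eqref{e:M} and the uniform boundedness principle, $(w_{i,n})_n$ is bounded for $i\geq2$, and hence also for $i=1$.

Along a subsequence, $\gamma_{i,n}\to\gamma_i$ and $w_{i,n}\weakly w_i$. Then $\sum_iw_i=0$, $\scal{u}{w_i}=\lim\gamma_{i,n}/t_n=0$, and
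\[
(\forall(z,z^*)\in\gr A_i)\quad\scal{u}{z^*}+\scal{w_i}{z}\leq\gamma_i.
\]
Lemma~\ref{l:straight} gives $w_i=0$ for $i\geq2$, so $w_1=0$ as well. Since $y\in D$, summing over $i$ yields $\scal uy\leq\sum_i\gamma_i=\scal uy-\alpha$, which is absurd.
\end{proof}

For the relative interior we need a version, for cones, of the gliding hump argument that shows a sum of strictly singular operators to be strictly singular; see, e.g., \cite[Section~2.c]{LT}. A \emph{positive block sequence} of an orthonormal sequence $(e_j)$ is a sequence of unit vectors $e_n'=\sum_{j\in J_n}\beta_je_j$, where $\beta_j\geq0$, each $J_n$ is finite, and $\max J_n<\min J_{n+1}$.

\begin{lemma}\label{l:block}
Let $p_1,\ldots,p_m\colon X\to\RR$ be sublinear, let $(e_j)$ be orthonormal, and suppose that $\sum_ip_i\geq\rho\|\cdot\|$ on $\cone\{e_j\}$ for some $\rho>0$. Then there are $i\in I$, $\rho'>0$, and a positive block sequence $(e_n')$ such that $p_i\geq\rho'\|\cdot\|$ on $\cone\{e_n'\}$.
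\end{lemma}
\begin{proof}
We use induction on $m$; the case $m=1$ is trivial. If $p_m\geq\varepsilon\|\cdot\|$ on $\cone\{e_j\mid j\geq N\}$ for some $N$ and some $\varepsilon>0$, we are done. Otherwise we can choose, term by term, a positive block sequence with $p_m(e_n')\leq\rho2^{-n-1}$. Sublinearity gives $p_m\leq(\rho/2)\|\cdot\|$ on $\cone\{e_n'\}$, so $\sum_{i<m}p_i\geq(\rho/2)\|\cdot\|$ there. A positive block sequence of $(e_n')$ is one of $(e_j)$, and the induction hypothesis applies.
\end{proof}

\begin{theorem}[range of a sum]\label{t:sum}
Assume either that
\begin{enumerate}
\item\label{t:sumU} $A_2,\ldots,A_m$ belong to $\cU$, or that
\item\label{t:sumA} $A_1,\ldots,A_m$ belong to $\cA$.
\end{enumerate}
Then $\reli E\subseteq\ran S$ and $\ran S\approx D$.
\end{theorem}
\begin{proof}
By Proposition~\ref{p:closure}, the sets $\ran S\subseteq D\subseteq E$ have the same closure, hence the same closed affine hull. The second conclusion therefore follows from the first. Suppose that $y\in\reli E\smallsetminus\ran S$, and let $V$ be the closed linear span of $E-y$. Note that $u_n\in V$, because $-x_n/n\in\ran S-y$.

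\emph{Step 1: the directions tend weakly to zero.}
For $(z,z^*)\in\gr S$, monotonicity gives
\[
\scal{x_n}{z^*-y}\leq\scal{z}{z^*-y}+\frac{\scal{z}{x_n}-\|x_n\|^2}{n}\leq\scal{z}{z^*-y}+\frac{\|z\|^2}{4n}.
\]
Thus $\limsup\scal{u_n}{v-y}\leq0$ for every $v\in\ran S$, and so for every $v\in\overline{\ran S}\supseteq E$. Since $E-y$ is a neighbourhood of $0$ in $V$, we obtain $u_n\weakly0$. By \eqref{e:balance} and Lemma~\ref{l:escape}\ref{l:escape1}, $\gamma_{i,n}\to0$ for every $i$. By Lemma~\ref{l:escape}\ref{l:escape3}, $w_{i,n}\weakly0$ for $i\geq2$, and by \eqref{e:balance} the same is true for $i=1$. Together with Lemma~\ref{l:escape}\ref{l:escape2}, this gives, for all $i\in I$ and $l\in\NN$,
\begin{equation}\label{e:weak}
w_{i,n}\weakly0,\qquad\scal{u_n}{w_{i,n}}\to0,\qquad\limsup_n\sigma_{A_i,l}(u_n,w_{i,n})\leq0.
\end{equation}

\emph{Step 2: a uniform lower bound.}
The closed sets $D_k\subseteq y+V$ cover a neighbourhood of $y$ in $y+V$. By Baire's theorem, some $D_k$ contains a set $q+\rho(\BB\cap V)$ with $\rho>0$. Fix this $k$, and set $p_i=\sigma_{A_i,k}(\cdot,0)$. Then
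\begin{equation}\label{e:baire}
(\forall v\in V)\quad\sum_{i\in I}p_i(v)\geq\scal vq+\rho\|v\|.
\end{equation}

\emph{Step 3: case \ref{t:sumU}.}
Proposition~\ref{p:growth} gives $w_{i,n}\to0$ for $i\geq2$, and \eqref{e:balance} gives $w_{1,n}\to0$. By \eqref{e:weak}, $\limsup_np_i(u_n)\leq0$ for every $i$. This contradicts \eqref{e:baire}, because $\scal{u_n}{q}\to0$.

\emph{Step 4: case \ref{t:sumA}.}
Choose $\delta\in\left]0,1/4\right]$ with $(\rho+1+mk)\delta\leq\rho/2$, and set $\varepsilon_j=\delta2^{-j}/j$. Choose $N_j$ such that $|\scal{u_n}{q}|\leq\varepsilon_j$ and $\sigma_{A_i,j}(u_n,w_{i,n})\leq2^{-j-1}$ for all $n\geq N_j$ and $i\in I$. Let $n_j$, $e_j$ and $g_{i,j}$ be given by Lemma~\ref{l:select}. Then
\begin{equation}\label{e:summable}
\sigma_{A_i,j}(e_j,g_{i,j})\leq2^{-j-1}+2j\varepsilon_j\leq2^{-j}.
\end{equation}
For $e=\sum\alpha_je_j\in\cone\{e_j\}$, the vector $v=\sum\alpha_ju_{n_j}\in V$ satisfies $\|e-v\|\leq\delta\|e\|$ and $|\scal vq|\leq\delta\|e\|$. So \eqref{e:baire} yields
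\[
\sum_{i\in I}p_i(e)\geq\big(\rho(1-\delta)-\delta-mk\delta\big)\|e\|\geq\tfrac12\rho\|e\|.
\]
Let $i$, $\rho'$ and $e_n'=\sum_{j\in J_n}\beta_je_j$ be given by Lemma~\ref{l:block}, and set $g_n'=\sum_{j\in J_n}\beta_jg_{i,j}$. The vectors $e_1',g_1',e_2',g_2',\ldots$ are pairwise orthogonal, and $\|g_n'\|\leq\sup_j\|g_{i,j}\|<+\infty$. Since $\min J_n\geq n$ and $0\leq\beta_j\leq1$, sublinearity and \eqref{e:summable} give
\[
\sigma_{A_i,l}(e_n',g_n')\leq2^{1-n}\qquad(l\leq n).
\]
In particular, $\rho'\leq p_i(e_n')\leq2^{1-n}+k\|g_n'\|$ for $n\geq k$. Along a subsequence we thus have $0<\|g_n'\|\to\kappa>0$. Then $(\kappa,e_n',g_n'/\|g_n'\|)$ is a twist of $A_i$. It is solid because $p_i\geq\rho'\|\cdot\|$ on $\cone\{e_n'\}$. This contradicts $A_i\in\cA$.
\end{proof}

The converse results depend on a second application of Baire's theorem.

\begin{lemma}\label{l:thin}
Let $(e_n)$ be orthonormal, and let $C=\bigcup_{k\in\NN}C_k\subseteq X$, where $\limsup_n\sup\scal{e_n}{C_k}\leq0$ for every $k$. Then $\inte C=\varnothing$.
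\end{lemma}
\begin{proof}
Otherwise some $\overline{C_k}$ contains a ball $q+\rho\BB$, and $\sup\scal{e_n}{C_k}\geq\scal{e_n}{q}+\rho\to\rho>0$.
\end{proof}

A finite or countable orthonormal system $(e_n,f_n)_n$ determines a \emph{quarter turn}. This is the surjective linear isometry $U$ with $Uf_n=e_n$, $Ue_n=-f_n$, and $U=\Id$ on the orthogonal complement of the system. It is monotone, and $U^*e_n=f_n$. The section's principal result shows that these operators alone detect membership of $\cU$.

\begin{theorem}[sums with an arbitrary operator]\label{t:universal}
For $T\in\cM$, the following three statements are equivalent.
\begin{enumerate}
\item\label{t:u1} $T\in\cU$.
\item\label{t:u2} $\ran(T+B)\approx\ran T+\ran B$ for every maximally monotone $B\colon X\To X$.
\item\label{t:u3} $T+\kappa U$ is surjective for every $\kappa>0$ and every quarter turn $U$.
\end{enumerate}
\end{theorem}
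\begin{proof}
``\ref{t:u1}$\Rightarrow$\ref{t:u2}'': This is Theorem~\ref{t:sum}\ref{t:sumU}.

``\ref{t:u2}$\Rightarrow$\ref{t:u3}'': We have $\ran\kappa U=X$, and only $X$ is nearly equal to $X$.

``\ref{t:u3}$\Rightarrow$\ref{t:u1}'': If $T$ is not straight, take $u,w,c$ as in \eqref{e:bent}; necessarily $u\neq0$. Let $U$ be the quarter turn of the pair $(u/\|u\|,w/\|w\|)$, and let $\kappa=\|w\|/\|u\|$. Then $\scal{u}{Tz+\kappa Uz}\leq c$ for all $z$, so $T+\kappa U$ is not surjective. If $T$ has a twist $(\kappa,e_n,f_n)$, let $U$ be the quarter turn of $(e_n,f_n)_n$. Then $\scal{e_n}{Tz+\kappa Uz}\leq\sigma_{T,k}(e_n,\kappa f_n)$ whenever $(z,Tz)\in\gr_kT$. By Lemma~\ref{l:thin}, $\ran(T+\kappa U)$ has empty interior.
\end{proof}

\section{Averages of Monotone Mappings}\label{s:averages}

We now return to \eqref{e:main}. By Proposition~\ref{p:rect}, the next theorem contains all the range formulas of \cite[Theorem~4.5]{BMW}.

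\begin{theorem}[averages of monotone mappings]\label{t:average}
Let $T_1,\ldots,T_m\in\cM$, and let $T=\sum_{i\in I}\lambda_iT_i$, where the weights $\lambda_i>0$ add up to $1$. Assume that all $T_i$ belong to $\cA$, or that all but at most one of them belong to $\cU$. Fix $j\in I$.
\begin{enumerate}
\item\label{t:a1} $\ran T\approx\sum_{i\in I}\lambda_i\ran T_i$, and these sets have convex closure.
\item\label{t:a2} Surjectivity of $T_j$ implies surjectivity of $T$.
\item\label{t:a3} If $0\in\overline{\ran T_i}$ for all $i$, then $0\in\overline{\ran T}$.
\item\label{t:a4} If $0\in\inte\ran T_j$ and $0\in\overline{\ran T_i}$ for all $i\neq j$, then $0\in\inte\ran T$.
\end{enumerate}
\end{theorem}
\begin{proof}
\ref{t:a1}: In view of Lemma~\ref{l:invariant}, Theorem~\ref{t:sum} applies to $A_i=\lambda_iT_i$ after relabelling. Convexity is Fact~\ref{f:basic}\ref{f:proj}.
\ref{t:a2}\&\ref{t:a3}: These are immediate from \ref{t:a1}.
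\ref{t:a4}: If $O$ is open, then $O+\overline C=O+C$ is open for every $C\subseteq X$. So $0\in\inte\sum_i\lambda_i\ran T_i$, and \ref{t:a1} applies.
\end{proof}

\begin{remark}
Item \ref{t:a3} needs only Proposition~\ref{p:closure}, so it holds as soon as all but one of the $T_i$ are straight. With $T_i=\Id-R_i$, it says that $\sum_i\lambda_iR_i$ has approximate fixed points if each $R_i$ does. For firmly nonexpansive $R_i$, this is \cite[Theorem~4.11]{BMW} in Euclidean space and \cite[Theorem~5.5]{BMMW} in Hilbert space. For nonexpansive $R_i$, the equality of closures in \ref{t:a1} is \cite[Theorem~5.1]{BM}.
\end{remark}

\begin{remark}
For rectangular mappings, the equality of closures and of interiors in Hilbert space is due to Br\'ezis and Haraux \cite{BH}. Their theorem has been extended to Banach spaces and to compositions with linear operators; see Reich \cite{Reich}, Pennanen \cite{Pennanen}, Simons \cite{Simons} and B\`ui \cite{Bui}. Br\'ezis and Nirenberg \cite{BN} obtained range formulas for perturbations of linear operators under growth conditions. To our knowledge, these works do not determine the class of mappings for which \eqref{e:main} holds. Example~\ref{ex:separate} shows that Theorem~\ref{t:average} goes beyond rectangular mappings in the plane. In $\ell^2$, it even covers mappings for which the formula fails when the other summand is an arbitrary maximally monotone operator.
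\end{remark}

It remains to prove that $\cA$ cannot be enlarged. Let $R$ be the reflection through a closed affine subspace of $X$, and let $Q=Q^{-1}=Q^*$ be its linear part. We call the rigid copy $T'=Q\circ T\circ R$ a \emph{mirror image} of $T$. We say that a class of mappings has the \emph{range property} if \eqref{e:main} holds for all finite families in the class and all weights.

\begin{theorem}[the largest class]\label{t:largest}
A mapping $T\in\cM$ belongs to $\cA$ if and only if
\begin{equation}\label{e:mirror}
\ran(T+T'+P_K)\approx\ran T+\ran T'+K
\end{equation}
for every mirror image $T'$ of $T$ and every nonempty closed convex cone $K$. Consequently, $\cA$ is the largest subclass of $\cM$ that contains the projectors onto closed convex cones, is invariant under rigid motions, and has the range property.
\end{theorem}
\begin{proof}
The class $\cA$ has the three listed properties by Proposition~\ref{p:rect}, Lemma~\ref{l:invariant} and Theorem~\ref{t:average}. Every member of a class with these properties satisfies \eqref{e:mirror}, as we see by taking weights $1/3$. So it suffices to show that \eqref{e:mirror} fails for some $T'$ and $K$ when $T\notin\cA$.

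\emph{Case 1: $T$ is not straight.}
Take $u,w,c$ as in \eqref{e:bent}, and choose $\beta\in\RR$ with $c-\beta<\scal{u}{T0}$. Let $R$ be the reflection through the hyperplane $\{z\mid\scal wz=\beta\}$. Then $Qu=u$ and $\scal{w}{Rz}=2\beta-\scal wz$. Hence, for all $z$,
\[
\scal{u}{Tz+T'z}\leq2c-\scal wz-\scal{w}{Rz}=2(c-\beta).
\]
The point $y=T0+T'(R0)$ lies in $\ran T+\ran T'$, and $\scal uy=2\scal{u}{T0}>2(c-\beta)$. So \eqref{e:mirror} fails with $K=\{0\}$.

\emph{Case 2: $T$ has a solid twist $(\kappa,e_n,f_n)$.}
Let $R=Q$ be the reflection through $\{f_n\mid n\in\NN\}^\perp$, so that $Qe_n=e_n$ and $Qf_n=-f_n$. Set
\[
K=\{v\in X\mid(\forall n\in\NN)\;\scal{e_n}{v}\leq0\}.
\]
If $(z,Tz)$ and $(Qz,TQz)$ both lie in $\gr_lT$, then
\begin{align*}
\scal{e_n}{Tz+T'z+P_Kz}
&\leq\big(\scal{e_n}{Tz}+\scal{\kappa f_n}{z}\big)+\big(\scal{e_n}{TQz}+\scal{\kappa f_n}{Qz}\big)\\
&\leq2\sigma_{T,l}(e_n,\kappa f_n).
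\end{align*}
By Lemma~\ref{l:thin}, the left side of \eqref{e:mirror} has empty interior.

Now take $k$ and $\rho$ as in \eqref{e:solid}. The set $C=\cconv(\ran_kT)+K$ is closed and convex, since its first summand is weakly compact. Its support function equals $\sigma_{T,k}(\cdot,0)$ on the polar cone of $K$, which is the closure of $\cone\{e_n\}$, and equals $+\infty$ elsewhere. By \eqref{e:solid}, $\rho\BB\subseteq C$. For $l\geq k+\rho$, it follows that
\[
\rho\BB\subseteq\cconv(\ran_kT)+(K\cap l\BB)\subseteq\cconv(\ran_lT+\ran_lP_K).
\]
Apply Theorem~\ref{t:sum}\ref{t:sumU} with $A_1=T$ and $A_2=P_K\in\cU$. The corresponding set $E$ contains $\rho\BB$, so
\[
\inte(\rho\BB)\subseteq\ran(T+P_K)\subseteq\ran T+K.
\]
Thus the right side of \eqref{e:mirror} has nonempty interior. Nearly equal sets have the same interior, so \eqref{e:mirror} fails.
\end{proof}

Like the firmly nonexpansive mappings, our two classes are stable under averaging.

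\begin{corollary}
Both $\cA$ and $\cU$ are convex cones.
\end{corollary}
\begin{proof}
By Lemma~\ref{l:invariant}, we need only consider sums $T=T_1+T_2$. If $T_1,T_2\in\cU$, then every $\kappa U+T_1+T_2$ is surjective by Theorem~\ref{t:sum}\ref{t:sumU}, so $T\in\cU$ by Theorem~\ref{t:universal}. Let $T_1,T_2\in\cA$. A mirror image of $T$ has the form $T'=T_1'+T_2'$, and
\[
\ran(T+T'+P_K)\subseteq\ran T+\ran T'+K\subseteq\sum_{i=1}^2(\ran T_i+\ran T_i')+K.
\]
The outer sets are nearly equal by Theorem~\ref{t:sum}\ref{t:sumA}. This forces \eqref{e:mirror}, so $T\in\cA$.
\end{proof}

In the Euclidean setting of \cite{BMW}, the results take a simple form.

\begin{corollary}[Euclidean spaces]
Let $X$ be finite-dimensional, and let $T\colon X\to X$ be continuous and monotone. The following three statements are equivalent.
\begin{enumerate}
\item\label{c:1} For every $u\in X$, $\lim_{t\to+\infty}\scal{u}{T(x+tu)}$ does not depend on $x$.
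\item\label{c:2} $\ran(T+B)\approx\ran T+\ran B$ for every maximally monotone $B\colon X\To X$.
\item\label{c:3} $\ran(T+T')\approx\ran T+\ran T'$ for every mirror image $T'$ of $T$ in a hyperplane.
\end{enumerate}
The mappings satisfying \ref{c:1} form the largest class of continuous monotone mappings that is invariant under rigid motions and has the range property.
\end{corollary}
\begin{proof}
Here $\cA=\cU$ is the class of straight mappings. Theorem~\ref{t:universal} gives \ref{c:1}$\Rightarrow$\ref{c:2}, and \ref{c:2}$\Rightarrow$\ref{c:3} is trivial. Case~1 in the proof of Theorem~\ref{t:largest} gives \ref{c:3}$\Rightarrow$\ref{c:1}. The last assertion follows from this implication, Lemma~\ref{l:invariant} and Theorem~\ref{t:average}.
\end{proof}

\begin{remark}
If either invariance or monotonicity is dropped from Theorem~\ref{t:largest}, then a largest class need not exist.
\begin{enumerate}
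\item On $\RR^2$, adjoin to the firmly nonexpansive mappings either the rotator $J$ or its negative. Both classes have the range property: merge the copies of $\pm J$ in an average into one term, and apply Theorem~\ref{t:average}. Their union does not, since $J+(-J)=0$.
\item On $\RR$, let $T_\pm(x)=\pm\sgn(x)\sin\log(1+|x|)$. Adjoin to the firmly nonexpansive mappings either all $T_+(\cdot+b)$ or all $T_-(\cdot+b)$. Both classes are invariant under rigid motions. Choose $x_n\to+\infty$ with $T_\pm(x_n)=1$. Every member of the corresponding class tends to its supremum along $(x_n)$ and to its infimum along $(-x_n)$. As all ranges are intervals, both classes have the range property. Their union does not, since $T_++T_-=0$.
\end{enumerate}
\end{remark}

\begin{thebibliography}{99}
\small

\bibitem{BC} H.H.\ Bauschke and P.L.\ Combettes, \emph{Convex Analysis and Monotone Operator Theory in Hilbert Spaces}, second edition, Springer, 2017.

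\bibitem{BMMW} H.H.\ Bauschke, V.\ Mart\'{\i}n-M\'arquez, S.M.\ Moffat, and X.\ Wang, Compositions and convex combinations of asymptotically regular firmly nonexpansive mappings are also asymptotically regular, \emph{Fixed Point Theory Appl.} 2012:53; arXiv:1112.4923.

\bibitem{BMW} H.H.\ Bauschke, S.M.\ Moffat, and X.\ Wang, Near equality, near convexity, sums of maximally monotone operators, and averages of firmly nonexpansive mappings, \emph{Math.\ Program.} 139 (2013), 55--70. Theorem numbers refer to arXiv:1105.0029.

\bibitem{BM} H.H.\ Bauschke and W.M.\ Moursi, On the minimal displacement vector of compositions and convex combinations of nonexpansive mappings, \emph{Found.\ Comput.\ Math.} 20 (2020), 1653--1666; arXiv:1809.01196.

\bibitem{BWY} H.H.\ Bauschke, X.\ Wang, and L.\ Yao, Rectangularity and paramonotonicity of maximally monotone operators, \emph{Optimization} 63 (2014), 487--504; arXiv:1201.4220.

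\bibitem{Brezis} H.\ Br\'ezis, \emph{Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}, North-Holland, 1973.

\bibitem{BH} H.\ Br\'ezis and A.\ Haraux, Image d'une somme d'op\'erateurs monotones et applications, \emph{Israel J.\ Math.} 23 (1976), 165--186.

\bibitem{BN} H.\ Br\'ezis and L.\ Nirenberg, Characterizations of the ranges of some nonlinear operators and applications to boundary value problems, \emph{Ann.\ Scuola Norm.\ Sup.\ Pisa Cl.\ Sci.\ (4)} 5 (1978), 225--326.

\bibitem{Bui} M.N.\ B\`ui, On a lemma by Br\'ezis and Haraux, arXiv:2501.11662, 2025.

\bibitem{LT} J.\ Lindenstrauss and L.\ Tzafriri, \emph{Classical Banach Spaces I}, Springer, 1977.

\bibitem{Pennanen} T.\ Pennanen, On the range of monotone composite mappings, \emph{J.\ Nonlinear Convex Anal.} 2 (2001), 193--202.

\bibitem{Reich} S.\ Reich, The range of sums of accretive and monotone operators, \emph{J.\ Math.\ Anal.\ Appl.} 68 (1979), 310--317.

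\bibitem{Simons} S.\ Simons, \emph{From Hahn--Banach to Monotonicity}, Lecture Notes in Mathematics 1693, second edition, Springer, 2008.

\end{thebibliography}

\end{document}
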